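\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nor}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newlist{thmenum}{enumerate}{1}
\setlist[thmenum,1]{label=\textnormal{(\alph*)}}
\newlist{altenum}{enumerate}{1}
\setlist[altenum,1]{label=\textnormal{(\roman*)}}

\title[Lifting outer actions]{Lifting outer actions of surface groups and other sparsely presented groups}
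\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem, posed by Frisch, Kechris, and Shinko, of deciding for which groups every outer action on a countable Borel equivalence relation lifts to a Borel action. First we prove a lifting theorem for finite systems of equations whose words are long and overlap little. We then deduce that every outer action of a closed hyperbolic surface group lifts. The same holds for finitely generated elementarily free groups, hyperbolic graphs of free groups with cyclic edge groups, and quotients of free groups by large powers. For all of these groups, we also show that cocycle actions on Cartan inclusions can be untwisted without stabilizing.
\end{abstract}

\maketitle

\section{Introduction}

Symmetries of an equivalence relation are often specified only up to inner automorphisms. Let $E$ be a countable Borel equivalence relation on a standard Borel space, let $\Aut(E)$ be its group of Borel automorphisms, and let $\Out(E)$ be the quotient of $\Aut(E)$ by the full group. An \emph{outer action} of a countable group $G$ is a homomorphism $G \to \Out(E)$, and it \emph{lifts} if it comes from a homomorphism $G \to \Aut(E)$. Frisch, Kechris, and Shinko \cite{FKS} asked which groups have the property that all of their outer actions lift. We denote this class by $\G$. The question has a counterpart for cocycle actions on $\mathrm{II}_1$ factors, which goes back to Connes and Jones \cite{CJ} and was studied systematically by Popa \cite{popa}.

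The difficulty lies entirely with invariant probability measures. If $E$ has none, then it is isomorphic to its infinite amplification, and every outer action of every group lifts \cite[Theorem 1.1]{FKS}. In general there is a serious obstruction, since every group in $\G$ is treeable \cite[Proposition 1.4]{FKS}. On the positive side, $\G$ contains the amenable groups and the amalgamated free products of finite groups \cite[Theorem 1.3]{FKS}, and it is clearly closed under free products. As far as we know, no finitely generated group that is both nonamenable and one-ended has been shown to belong to $\G$.

The natural test case is the fundamental group of a closed hyperbolic surface. Such a group is treeable, and Conley, Gaboriau, Marks, and Tucker-Drob \cite{CGMT} proved that all of its free probability measure preserving actions are treeable. However, a treeing is a structure on an action that already exists. In the lifting problem the action itself has to be built, with each generator in a prescribed coset of the full group.

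We settle this case here by showing that surface groups belong to $\G$. In fact, our method applies to a large family of presentations. Consider a finite system of equations with coefficients in $\Aut(E)$, and suppose the words are long compared to the number of occurrences of each variable and to the overlaps between words. For $E$ with infinite classes, we prove that any solution in $\Out(E)$ lifts to an exact solution, away from a set that is null for all invariant probability measures. It follows that $\G$ contains all finitely generated Fuchsian groups, all finitely generated elementarily free groups, and all hyperbolic fundamental groups of finite graphs of finitely generated free groups with cyclic edge groups. It also contains the one-relator groups $\langle a_1, \ldots, a_d \mid u^n \rangle$ with $n$ large in terms of $u$, and some hyperbolic groups whose boundary is the Menger curve. No freeness or ergodicity assumptions are needed. For each of these groups, the same proof solves Popa's vanishing cohomology problem for cocycle actions on Cartan inclusions. We do not obtain a complete description of $\G$.

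The proof imposes the relations in countably many stages, with each relation determining one of its letters on a set whose measure decreases geometrically from stage to stage. The idea of disposing of relations in an order that runs off to infinity is familiar from the use of one-ended forests in dual graphs in \cite{BLPS, gaboriau, CGMT}. Our task is to produce such an order before there is any action, and with more than two relations meeting at a generator. Hypotheses that weigh the lengths of relators against the number of occurrences of generators appear in the perimeter method of McCammond and Wise \cite{MW}. Our passage to finite covers is similar to the way Bridson, Tweedale, and Wilton \cite{BTW} proved that elementarily free groups are treeable.

In Section \ref{sec:prelim} we set up a framework that covers both equivalence relations and Cartan inclusions. Section \ref{sec:labelings} contains two lemmas on partitions, together with some permanence properties. The lifting theorem for equations is proved in Section \ref{sec:sparse}, and we apply it to specific groups in Section \ref{sec:groups}.

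\section{Preliminaries}
\label{sec:prelim}

All groups whose actions we consider are countable, and $\N$ contains $0$. If $S$ is an inverse monoid and $x \in S$, we write $\dom x = x^{-1}x$ and $\ran x = xx^{-1}$. For an idempotent $e \leq \dom x$, we call $xe$ the \emph{restriction} of $x$ to $e$, and we say that $x$ \emph{carries} $e$ onto $xex^{-1}$. The group of units of $S$ is denoted by $U(S)$.

Let $G$ be a group and let $\deg : S \to G$ be a homomorphism. Put $S_g = \deg^{-1}(g)$, and let $B \subseteq S_1$ be the set of idempotents. Two idempotents are \emph{equivalent} if they are the domain and range of an element of $S_1$. We call $S$ a \emph{$G$-pseudogroup} if the following conditions hold.
\begin{thmenum}
\item With its natural order, $B$ is a Boolean $\sigma$-algebra.
\item If countably many elements $x_n \in S_g$ have pairwise disjoint domains and pairwise disjoint ranges, then there is a unique $x \in S_g$ with domain $\bigvee_n \dom x_n$ that restricts to each $x_n$.
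\item Each $S_g$ contains a unit.
\item Every idempotent is the join of two disjoint equivalent idempotents.
\item Let $M$ be the set of all countably additive probability measures on $B$ that agree on equivalent idempotents. If $\mu(e) = \mu(f)$ for all $\mu \in M$, then $e$ and $f$ are equivalent.
\end{thmenum}
We refer to (b) as \emph{gluing}. Note that by (e), an idempotent that is null for all $\mu \in M$ is zero. We say that $S$ \emph{splits} if there is a homomorphism $\rho : G \to U(S)$ with $\deg \rho(g) = g$ for all $g$. The class of groups $G$ for which every $G$-pseudogroup splits will be denoted by $\V$.

\begin{exmp}
\label{exmp:borel}
Suppose $E$ is a countable Borel equivalence relation on $X$ whose classes are infinite, and fix an outer action of $G$. Then $G$ acts on $X/E$. Let $\I$ be the $\sigma$-ideal of Borel sets that are null for every $E$-invariant probability measure. Since $\Aut(E)$ permutes these measures, it preserves $\I$. Let $S_g$ consist of the pairs $(g, \varphi)$, where $\varphi$ is a partial Borel injection of $X$ with $[\varphi(x)]_E = g \cdot [x]_E$, taken modulo $\I$. Then $S = \bigsqcup_g S_g$ is an inverse monoid satisfying (a), (b), and (c), and $M$ is the set of $E$-invariant probability measures.

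To verify (d) for a Borel set $A$, choose a maximal Borel family of disjoint pairs of $E$-related points of $A$ \cite[Lemma 7.3]{KM}. The unpaired points meet each class at most once, so they form a set in $\I$. For (e), suppose $A$ and $A'$ have the same measure for every $\mu \in M$. Enumerate a countable group of Borel automorphisms that generates $E$, and use its elements in turn to match as much as possible of what is left of $A$ with what is left of $A'$. The two final remainders have disjoint saturations, and they have the same measure for every $\mu \in M$. If one of them had positive measure for some $\mu$, then conditioning $\mu$ on its saturation would give a contradiction. Thus $S$ is a $G$-pseudogroup. We call pseudogroups of this form \emph{Borel}.
\end{exmp}

\begin{exmp}
\label{exmp:cartan}
Let $A$ be a Cartan subalgebra of a $\mathrm{II}_1$ factor $P$, with unitary normalizer $\Nor_P(A)$. A \emph{cocycle action of $G$ on the inclusion $A \subseteq P$} is a cocycle action $(\sigma, v)$ on $P$ with $\sigma_g(A) = A$ and $v_{g,h} \in \Nor_P(A)$ for all $g, h \in G$. Let $U_g$ be the canonical unitaries in the crossed product, so that $U_g U_h = v_{g,h} U_{gh}$, and put
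\[
	S_g = \{ (g, euU_g) : e \in A \text{ a projection}, \ u \in \Nor_P(A) \}.
\]
By Dye's results \cite{dye}, projections in $A$ with the same trace are conjugate under $\Nor_P(A)$, and the elements $eu$ are exactly the partial isometries in $P$ that normalize $A$. Hence $S$ is a $G$-pseudogroup. A splitting of $S$ amounts to a family $w_g \in \Nor_P(A)$ with $w_g \sigma_g(w_h) v_{g,h} = w_{gh}$.
\end{exmp}

We discarded the sets in $\I$ in Example \ref{exmp:borel}, so we should check that nothing was lost.

\begin{prop}
\label{prop:borel}
A group $G$ belongs to $\G$ if and only if every Borel $G$-pseudogroup splits. In particular, $\V \subseteq \G$.
\end{prop}
\begin{proof}
A lift clearly gives a splitting. Conversely, consider an outer action of $G$ on a relation $E$ on $X$. The union of the finite classes is invariant under $\Aut(E)$. There we obtain a lift by fixing a Borel linear order on $X$ and letting $g$ map $[x]_E$ onto $g \cdot [x]_E$ in the order-preserving way. We may therefore assume that all classes are infinite.

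A splitting provides partial Borel injections $T_g$ covering the action on $X/E$, and a set $Z \in \I$ off which all the maps $T_g T_h$ and $T_{gh}$ are defined and equal. Replace $Z$ by the union of the classes $g \cdot [z]_E$ for $g \in G$ and $z \in Z$. This is a countable union of images of $Z$ under $\Aut(E)$, so it still belongs to $\I$. The maps $T_g$ now define a lift on $X \setminus Z$. The restriction of $E$ to $Z$ has no invariant probability measure, so it is compressible by Nadkarni's theorem. Every outer action on a compressible relation lifts \cite[Theorem 1.1]{FKS}, which takes care of $Z$.
\end{proof}

\section{Labelings and permanence properties}
\label{sec:labelings}

Fix a $G$-pseudogroup $S$. Conjugation by a unit preserves $S_1$, so it permutes $M$. It need not fix the individual measures, and for this reason we will arrange for all relevant measures to be independent of $\mu \in M$.

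We say that $e \in B$ has \emph{size} $r$ if $\mu(e) = r$ for every $\mu \in M$. A \emph{labeling} $\lambda$ is a partition $(e_i)$ of $1 \in B$ indexed by a countable set. We treat it as a random variable that takes the value $i$ on the \emph{cell} $e_i$, so we can form functions of a labeling and tuples of finitely many labelings. Given a probability distribution $\nu$ on the index set, we say that $\lambda$ has \emph{law} $\nu$ if each $e_i$ has size $\nu(i)$. Labelings are \emph{independent} if they are independent with respect to every $\mu \in M$. For $u \in U(S)$, we write $u\lambda$ for the labeling $(u e_i u^{-1})$. Translating labelings by a common unit preserves laws and independence.

\begin{lem}
\label{lem:matching}
Let $g \in G$.
\begin{thmenum}
\item If $e$ and $f$ have the same size, then some element of $S_g$ has domain $e$ and range $f$.
\item If $\lambda$ and $\eta$ have the same law, then $u\lambda = \eta$ for some unit $u \in S_g$.
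\item If the domain and range of $x \in S_g$ have the same size, then $x$ is a restriction of a unit.
\end{thmenum}
\end{lem}
\begin{proof}
Choose a unit $u \in S_g$. In (a), the idempotent $ueu^{-1}$ has the same size as $f$, so the two are equivalent. Composing $ue$ with an element that implements the equivalence proves (a). For (b), apply (a) to each cell and glue. For (c), apply (a) to the complements of $\dom x$ and $\ran x$, and glue the result to $x$.
\end{proof}

The next lemma lets us sample new labelings that remain exactly independent after being moved by finitely many units. Note that it makes no assertion about two translates of the same labeling.

\begin{lem}
\label{lem:sampling}
Let $\lambda$ be a labeling, let $F \subseteq U(S)$ be a finite set containing $1$, and let $\nu_1, \ldots, \nu_n$ be probability distributions on countable sets. There are labelings $\eta_1, \ldots, \eta_n$ with laws $\nu_1, \ldots, \nu_n$ such that
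\[
	\lambda, \ u_1 \eta_{i_1}, \ \ldots, \ u_r \eta_{i_r}
\]
are independent whenever $i_1, \ldots, i_r$ are distinct and $u_1, \ldots, u_r \in F$.
\end{lem}
\begin{proof}
Let $e \in B$. By halving repeatedly and taking countable joins, we obtain an increasing family of idempotents $e(s) \leq e$, $0 \leq s \leq 1$, with $\mu(e(s)) = s\mu(e)$ for all $\mu \in M$. Hence $e$ can be partitioned in any prescribed countable list of proportions, simultaneously for all $\mu$.

Now choose the $\eta_i$ in order. Form the tuple of all the labelings $u^{-1}\lambda$ and $u^{-1}u'\eta_j$ with $u, u' \in F$ and $j < i$, and define $\eta_i$ by partitioning each of its cells in the proportions $\nu_i$. To check the conclusion, suppose that $i_r$ is the largest index. By construction, $\eta_{i_r}$ is independent of the tuple consisting of $u_r^{-1}\lambda$ and the $u_r^{-1}u_s\eta_{i_s}$ for $s < r$. Translate by $u_r$ and use induction on $r$.
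\end{proof}

We will want to pass freely between a group and its finite-index subgroups. The required arguments are the usual ones involving induction, and we claim no novelty for them; compare the summary of the properties of $\G$ in \cite{FKS}. From now on, $\Cl$ stands for either of the classes $\V$ and $\G$. When $\Cl = \G$, it is understood that only Borel pseudogroups are considered.

\begin{prop}
\label{prop:permanence}
The class $\Cl$ has the following properties.
\begin{thmenum}
\item If $K \in \Cl$ and $S$ is a $G$-pseudogroup, then every homomorphism $\varphi : K \to G$ lifts to a homomorphism $K \to U(S)$.
\item It contains the countable free groups and is closed under free products.
\item It is closed under subgroups.
\item If $H \in \Cl$ has finite index in $G$, then $G \in \Cl$.
\end{thmenum}
\end{prop}
\begin{proof}
The pullback $\{ (k, x) \in K \times S : \deg x = \varphi(k) \}$ is a $K$-pseudogroup, and it is Borel if $S$ is. This proves (a), and (b) follows from (a) and the relevant universal properties.

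For the remaining parts, let $H \leq G$. Choose representatives $g_i$ for the cosets $i \in G/H$, with $g_H = 1$, and put $\kappa(g, i) = g_{gi}^{-1} g g_i \in H$. Given an $H$-pseudogroup $S$, define
\[
	S'_g = \{g\} \times \prod_{i \in G/H} S_{\kappa(g,i)}, \qquad (g, x)(h, y) = \bigl( gh, (x_{hi} y_i)_i \bigr).
\]
Each $\mu \in M$ gives an invariant measure on each coordinate, so all the axioms can be checked coordinatewise, and $S'$ is a $G$-pseudogroup. If $S$ comes from a relation $E$, then $S'$ comes from the direct sum of copies of $E$ indexed by $G/H$. Restricting a splitting of $S'$ to $H$ and taking the coordinate $i = H$ gives a splitting of $S$. This proves (c).

For (d), let $S$ be a $G$-pseudogroup and put $n = [G : H]$. Choose a partition $(e_i)_{i \in G/H}$ of $1$ into idempotents of size $1/n$, and write $e = e_H$. The corner $eSe$ is a $G$-pseudogroup. Indeed, it has units of all degrees by Lemma \ref{lem:matching}, and it satisfies axiom (e) because $n\mu$ restricts to an invariant probability measure on it for each $\mu \in M$. Choose $v_i \in S_{g_i}$ with domain $e$ and range $e_i$. In the Borel case we can discard an invariant set in $\I$ so that the $v_i$, and one unit of $eSe$ in each degree, are represented by actual bijections. Thus $eSe$ is again Borel. By (a), the inclusion of $H$ lifts to a homomorphism $\rho_0 : H \to U(eSe)$. Let $\rho(g)$ be obtained by gluing the elements
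\[
	v_{gi} \, \rho_0(\kappa(g,i)) \, v_i^{-1} \in S_g, \qquad i \in G/H.
\]
Since $\kappa(gh, i) = \kappa(g, hi)\kappa(h, i)$, the map $\rho$ is a splitting.
\end{proof}

\section{Sparse systems of equations}
\label{sec:sparse}

We now come to the main construction. Let $S$ be a $G$-pseudogroup, and let $V$ be a finite set of variables. By a \emph{word} we mean an expression
\[
	w = c_n y_n \cdots c_2 y_2 c_1 y_1,
\]
where the \emph{coefficients} $c_i$ belong to $U(S)$ and each \emph{letter} $y_i$ is an occurrence of a variable or its inverse. Words are read cyclically and from right to left. The distance between two letters of a word is the cyclic distance between their indices.

Let $k \geq 2$ and $p \geq 1$ be integers, and put $N = 64k^5p$. We call a finite family of words \emph{$(k,p)$-sparse} if the following conditions hold.
\begin{enumerate}[label=\textnormal{(S\arabic*)}]
\item Each variable has at most $k$ occurrences in the whole family.
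\item Each word has at least $N$ letters, and any $N$ consecutive letters belong to distinct variables.
\item Each variable is \emph{linked} to at most $p$ others. Here $x$ and $y$ are linked if there are at least two pairs, each consisting of an occurrence of $x$ and an occurrence of $y$ at distance less than $N$ in a common word.
\end{enumerate}
A family is \emph{sparse} if it is $(k,p)$-sparse for some $k$ and $p$. The coefficients play no part in this definition, so it applies to any finite family of cyclic words in $V$.

The variables will be used for three different purposes, and we begin by dividing them up accordingly. We need Haxell's theorem on independent transversals \cite{haxell}: given disjoint sets of at least $2d$ vertices in a finite graph of maximum degree at most $d$, where $d \geq 1$, one can choose a vertex from each set so that no two chosen vertices are adjacent.

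\begin{lem}
\label{lem:roles}
Given a sparse family, there are three disjoint sets of variables, called \emph{spacers}, \emph{connectors}, and \emph{closers}, such that the following hold once all other letters are deleted.
\begin{altenum}
\item No variable is adjacent to itself, and two variables are adjacent in at most one place.
\item Of any two adjacent letters, at least one is a spacer.
\item Each word has at least two connector letters. Successive connector letters belong to different variables, and there is at most one closer letter between them.
\item Each word has two \emph{distinguished} closer letters, numbered $0$ and $1$, and each closer has exactly one distinguished occurrence.
\end{altenum}
\end{lem}
\begin{proof}
We use the following selection procedure three times. Suppose we are given a graph on the variables of maximum degree at most $d$, along with disjoint windows in the words, each consisting of $L = 2kd$ consecutive letters. By (S1), any $r$ windows involve at least $2dr$ variables. Hall's marriage theorem therefore assigns pairwise disjoint sets of $2d$ variables to the windows, with each set occurring in its window. By Haxell's theorem, we can select distinct and pairwise nonadjacent variables, one from each window. If we place $\lfloor n/L \rfloor$ windows end to end in a word with $n \geq L$ letters, then at least that many letters belong to selected variables, and successive such letters are at distance at most $3L$.

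First apply this procedure to the graph of linked variables, with $L_1 = 2kp$, and delete the variables that are not selected. Each word retains at least $32k^4$ letters. Letters that are now adjacent were originally at distance at most $3L_1 < N$, so (i) follows from (S2) and the fact that no two remaining variables are linked.

Next apply the procedure to the shortened words, joining two variables when they have adjacent occurrences. This graph has degree at most $2k$, so we take $L_2 = 4k^2$. The variables that are not selected are the spacers, and (ii) holds. Each word has at least $8k^2 = 2L_2$ letters that are not spacers. Successive ones were originally at distance at most $9L_1L_2 = 72k^3p < N$, so they belong to different variables.

Finally, ignore the spacers and apply the procedure to the adjacency graph of what is left, this time using exactly two windows of length $L_2$ in each word. The selected variables are the closers, and the others are the connectors. For each closer, we distinguish an occurrence in the window from which it was selected. This gives (iv). Any two closer letters in a word are separated by a connector letter. Hence successive connector letters were originally at distance at most $144k^3p < N$, and (iii) follows from (S2).
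\end{proof}

Now fix a sparse family, and suppose $(g_x)_{x \in V}$ is a \emph{solution in $G$}. By this we mean that every word evaluates to $1$ when $x$ is replaced by $g_x$ and each coefficient is replaced by its degree. To each variable $x$ that was deleted in Lemma \ref{lem:roles} we assign an arbitrary unit of degree $g_x$, which we absorb into the coefficients. Thus we may assume that every variable is a spacer, a connector, or a closer.

We need some terminology for the parts of a word. Give each variable $x$ two formal \emph{ends} $x^-$ and $x^+$. A letter $x$ runs from $x^-$ to $x^+$, and a letter $x^{-1}$ runs from $x^+$ to $x^-$. A \emph{gap} is the part of a word strictly between two successive letters that are not spacers. It runs from the final end of the first letter to the initial end of the second. A \emph{block} is the part of a word strictly between two successive connector letters. Thus a block consists either of one gap, or of two gaps with a closer letter between them. We call a block \emph{anchored} if it contains a distinguished letter. Each occurrence of a connector $x$ meets one block at $x^-$ and another at $x^+$.

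Let $\pi$ be the distribution $\pi(t) = 2^{-t-1}$ on $\N$, and let $\beta$ be the uniform distribution on $\{0,1\}$. To each end $\varepsilon$ of a connector or closer we will attach a labeling $\lambda_\varepsilon$. It determines, at that end, a \emph{level} for every occurrence of the variable and a \emph{bit} for some of the occurrences.
\begin{itemize}
\item Let $a$ be a closer whose distinguished occurrence has number $i(a)$. At either end of $a$, the label is a pair $(t,j)$ with law $\pi \times \beta$. The distinguished occurrence has level $t$ and bit $j$. Every other occurrence has level $t+1$ if $j = i(a)$, and level $0$ if $j \neq i(a)$.
\item Let $\varepsilon$ be an end of a connector. The label is a tuple $(t, (j_o)_o)$, where $o$ ranges over the occurrences that meet an anchored block at $\varepsilon$. Its law is the product of $\pi$ with copies of $\beta$. Every occurrence has level $t$, and $o$ has bit $j_o$.
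\end{itemize}
The key point is that every level has law $\pi$. For an undistinguished closer letter, this holds because $\pi(0) = 1/2$ and $\pi(t+1) = \pi(t)/2$. Likewise, the pair consisting of the level and the bit has law $\pi \times \beta$ wherever a bit is specified. The purpose of the spacers is to make these data agree along the words.

\begin{lem}
\label{lem:spacers}
There are labelings $\lambda_\varepsilon$ with the laws above, and a unit of degree $g_z$ for each spacer $z$, such that the value of every gap carries the level of the preceding letter to the level of the following letter. If the gap lies in an anchored block, then its value also carries the bit to the bit.
\end{lem}
\begin{proof}
Write a gap as $\gamma = d_r z_r \cdots d_1 z_1 d_0$, where the $d_s$ are coefficients and the $z_s$ are spacer letters. By Lemma \ref{lem:roles}(ii), we have $r \geq 1$. We want $\gamma$ to carry a certain function $\xi_\gamma$ of the labeling at its initial end to a certain function $\xi'_\gamma$ of the labeling at its final end. These functions have the same law $\nu_\gamma$, which is either $\pi$ or $\pi \times \beta$.

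Let $F$ consist of $1$, the coefficients, and their inverses. With a single application of Lemma \ref{lem:sampling}, choose all the $\lambda_\varepsilon$, together with auxiliary labelings $\eta_{\gamma,s}$ of law $\nu_\gamma$ for every gap $\gamma$ and $0 < s < r$. Put $\eta_{\gamma,0} = \xi_\gamma$ and $\eta_{\gamma,r} = d_r^{-1}\xi'_\gamma$. It suffices to arrange that
\begin{equation}
\label{eq:spacer}
	z_s (d_{s-1} \eta_{\gamma,s-1}) = \eta_{\gamma,s}, \qquad 1 \leq s \leq r,
\end{equation}
for every gap.

Fix a spacer $z$. For each occurrence of $z$, condition \eqref{eq:spacer} specifies a labeling at $z^-$ and a labeling with the same law at $z^+$, and it asks that $z$ carry the first to the second. Each of these labelings is a function of an $F$-translate of one of the sampled labelings. Moreover, different occurrences of $z$ use different sampled labelings. Indeed, if two occurrences shared an auxiliary labeling, then $z$ would be adjacent to itself. If they shared some $\lambda_\varepsilon$, then $z$ would be adjacent to the corresponding variable in two places. Both possibilities are excluded by Lemma \ref{lem:roles}(i).

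It follows that the labelings specified at $z^-$ are independent, as are those specified at $z^+$. The two resulting tuples therefore have the same law, and Lemma \ref{lem:matching} gives a unit of degree $g_z$ that carries one to the other.
\end{proof}

It remains to define the connectors and closers, which we do one level at a time.

\begin{thm}
\label{thm:equations}
Let $S$ be a $G$-pseudogroup, and let $(g_x)_{x \in V}$ be a solution in $G$ of a sparse family of words with coefficients in $U(S)$. Then one can assign to each variable $x$ a unit of degree $g_x$ in such a way that every word evaluates to $1$.
\end{thm}
\begin{proof}
We keep the choices made above, and we denote a variable and its value by the same symbol. For each closer $a$, choose a unit of degree $g_a$ that carries $\lambda_{a^-}$ to $\lambda_{a^+}$, and define $a$ to agree with this unit on the cells $(t,j)$ with $j \neq i(a)$.

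We proceed in stages $t = 0, 1, 2, \ldots$. At stage $t$, we define each connector $x$ as a map from the level $t$ part at $x^-$ onto the level $t$ part at $x^+$. We then define each closer $a$ as a map from the cell $(t, i(a))$ at $a^-$ onto the same cell at $a^+$.

Suppose the stages before $t$ are complete. Every undistinguished occurrence of a closer $a$ is then defined on its level $t$ part, and it carries that part onto the level $t$ part at its other end. Indeed, the part in question is the join of the cells with $j \neq i(a)$ if $t = 0$, and it is the cell $(t-1, i(a))$ otherwise. By Lemma \ref{lem:spacers}, each unanchored block $D$ therefore determines an element of $S$ from the level $t$ part at its initial end onto the level $t$ part at its final end. Both parts have size $\pi(t)$, so this element extends to a unit $u_D$.

Apply Lemma \ref{lem:sampling} to the tuple of all the $\lambda_\varepsilon$ and the set consisting of $1$ and the units $u_D$. We obtain a labeling $\eta_D$ of law $\beta$ for each unanchored block $D$. On level $t$, give the bit $\eta_D$ to the connector letter preceding $D$, at the end where it meets $D$. In the same way, give the bit $u_D\eta_D$ to the connector letter following $D$.

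Now let $x$ be a connector with $m$ occurrences, and let $\varepsilon$ be one of its ends. On level $t$, every occurrence of $x$ has a bit at $\varepsilon$. The blocks that meet these occurrences at $\varepsilon$ are distinct by Lemma \ref{lem:roles}(iii). Hence the new bits are independent of each other and of $\lambda_\varepsilon$, which contains the level and the remaining bits. The $m$ bits thus divide the level $t$ part at $\varepsilon$ into $2^m$ cells, each of size $2^{-m}\pi(t)$. By Lemma \ref{lem:matching} and gluing, we can define $x$ on level $t$, with degree $g_x$, so that it preserves the bit of every occurrence.

Next fix a word and $j \in \{0,1\}$. At an end of a connector letter or a distinguished letter, we refer to the idempotent on which that letter has level $t$ and bit $j$ as the \emph{$(t,j)$-part}. Every connector letter, every unanchored block, and every gap in an anchored block now carries the $(t,j)$-part at its initial end onto the $(t,j)$-part at its final end. So does the distinguished letter numbered $1-j$, by the definition made at the start of the proof. Let $y$ be the distinguished letter numbered $j$, and rotate the word into the form $yr$. We have just seen that $r$ defines an element of $S$ from the $(t,j)$-part at the final end of $y$ onto the $(t,j)$-part at its initial end. We define $y$ on the latter part to be the inverse of this element. It has the correct degree because $(g_x)$ is a solution in $G$. Since each closer $a$ has exactly one distinguished occurrence, this defines $a$ exactly once on the cell $(t, i(a))$, and stage $t$ is complete.

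After all the stages, the pieces of each variable have domains and ranges that partition $1$, so they glue to a unit of the required degree. To finish, fix a word, and let $W_j$ be the value of the rotation that begins just after the distinguished letter numbered $j$. By construction, $W_j$ restricts to the identity on the $(t,j)$-part for every $t$. We have $W_0 = q^{-1}W_1q$, where $q$ is the value of the segment that begins just after letter $0$ and ends with letter $1$. This segment carries $(t,1)$-parts onto $(t,1)$-parts, so $W_0$ also restricts to the identity on every $(t,1)$-part. These parts and the $(t,0)$-parts together partition $1$. Hence $W_0 = 1$ by the uniqueness in the gluing axiom.
\end{proof}

For our applications it is convenient to restate the theorem in terms of complexes.

\begin{cor}
\label{cor:complex}
Let $Y_0$ be a countable CW complex with finitely many components, each of which has fundamental group in $\Cl$. Let $Y$ be a connected complex obtained from $Y_0$ by attaching a finite set $V$ of edges, followed by finitely many $2$-cells along closed edge paths. If the cyclic words in $V$ traced out by these paths form a sparse family, then $\pi_1(Y) \in \Cl$.
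\end{cor}
\begin{proof}
Adding edges to both $Y_0$ and $Y$ changes $\pi_1(Y)$ only by a free product with a free group. By Proposition \ref{prop:permanence}(b) and (c), we may therefore assume that $Y_0$ is connected. Put $K = \pi_1(Y_0)$ and $G = \pi_1(Y)$. Then $G$ is the quotient of the free product of $K$ and the free group on $V$ by a sparse family of relators with coefficients in $K$.

Let $S$ be a $G$-pseudogroup. By Proposition \ref{prop:permanence}(a), the natural map $K \to G$ lifts to $U(S)$, so we can regard the coefficients as units. Theorem \ref{thm:equations} then provides lifts of the remaining generators that satisfy all the relators. Hence $S$ splits.
\end{proof}

\section{An application to surface groups and their relatives}
\label{sec:groups}

The standard presentation of a surface group is not sparse. However, sparse presentations appear in abundance once we pass to finite covers, because the words become longer while the constants $k$ and $p$ stay fixed.

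Call a finite family of nontrivial elements of a free group \emph{malnormal} if no member is a proper power, and no member is conjugate to another member or to the inverse of another member. Let $R$ be a finite disjoint union of finite roses, and let $u_1, \ldots, u_m$ be cyclically reduced loops that form a malnormal family in each rose. Given a finite cover $R' \to R$, the \emph{elevations} of $u_i$ are the components of the pullback of $u_i : S^1 \to R$ to $R'$. We regard them as cyclic words in the edges of $R'$.

\begin{lem}
\label{lem:elevations}
There is a constant $C$, depending only on $u_1, \ldots, u_m$, such that the elevations of these loops form a sparse family in every finite cover $R'$ of girth greater than $C$.
\end{lem}
\begin{proof}
Let $k \geq 2$ be an upper bound for the sum of the lengths of the $u_i$. Put $p = 4k^2$, $N = 64k^5p$, and $C = 2N$. An edge of $R'$ occurs as often among the elevations as its image does among the $u_i$, which gives (S1). Elevations are immersed loops, so (S2) follows from the bound on the girth.

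Suppose the edges $x$ and $y$ are linked. Then there are two different segments of elevations, each with at most $N$ edges, that have $x$ and $y$ as their extreme edges. The union of their images is connected and has at most $2N$ edges, so it is a tree. Consequently the two segments have the same image. Projecting to $R$, we obtain a word that can be read in the periodic words $u_i^{\pm\infty}$ in two different ways.

If this word had length at least $2k$, then the theorem of Fine and Wilf \cite{FW} would show that the two corresponding rotations of words $u_i^{\pm 1}$ and $u_j^{\pm 1}$ are powers of a common word. Neither is a proper power, so they would be equal. Malnormality then forces $i = j$. The signs agree, since a nontrivial element of a free group is not conjugate to its inverse. The starting positions also agree, since $u_i$ is not a proper power. This contradicts the fact that the two readings are different. Thus $y$ occurs within distance $2k$ of an occurrence of $x$, which leaves at most $4k^2$ possibilities for $y$. This proves (S3).
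\end{proof}

Combining this lemma with Corollary \ref{cor:complex}, we obtain a general way of building new groups in $\Cl$ from old ones.

\begin{thm}
\label{thm:graphs}
Let $G$ be the fundamental group of a finite bipartite graph of groups with infinite cyclic edge groups. Suppose that each vertex group of the first kind is a finitely generated free group in which the generators of the incident edge groups form a malnormal family, and that each vertex group of the second kind belongs to $\Cl$. If $G$ is residually finite, then $G \in \Cl$.
\end{thm}
\begin{proof}
Realize $G$ as the fundamental group of a graph of spaces, with roses at the vertices of the first kind, presentation complexes at the vertices of the second kind, and an annulus for each edge. We attach the annuli to the roses along cyclically reduced loops. Let $R$ be the union of the roses, and let $C$ be the constant from Lemma \ref{lem:elevations}. The vertex groups embed in $G$, so there is a finite-index normal subgroup $H$ that contains no nontrivial element of length at most $C$ from any vertex group of the first kind. Let $Y$ be the corresponding cover. The preimage $R'$ of $R$ then has girth greater than $C$.

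Each annulus of $Y$ is attached to $R'$ along an elevation, and each elevation occurs exactly once. Give each annulus a cell structure with one edge joining its two boundary circles and one $2$-cell. Let $Y_0$ consist of these joining edges, the vertices of $R'$, and the preimages of the vertex spaces of the second kind. The fundamental group of each component of $Y_0$ is a free product of a free group and subgroups of groups in $\Cl$, so it belongs to $\Cl$. We obtain $Y$ from $Y_0$ by attaching the edges of $R'$ and then the $2$-cells of the annuli, and the resulting words are exactly the elevations. Hence $H \in \Cl$ by Corollary \ref{cor:complex}, and $G \in \Cl$ by Proposition \ref{prop:permanence}(d).
\end{proof}

When $\Cl = \G$, the vertex groups of the second kind may be arbitrary amenable groups by \cite[Theorem 1.3]{FKS}, provided that $G$ remains residually finite. The following consequences do not depend on that result.

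\begin{cor}
\label{cor:examples}
The following groups belong to $\V$:
\begin{thmenum}
\item fundamental groups of closed surfaces of negative Euler characteristic, and all finitely generated Fuchsian groups;
\item finitely generated elementarily free groups;
\item hyperbolic groups that split as finite graphs of finitely generated free groups with cyclic edge groups.
\end{thmenum}
\end{cor}
\begin{proof}
If $\Sigma$ is a compact connected surface with nonempty boundary and negative Euler characteristic, then $\pi_1(\Sigma)$ is free and its boundary elements form a malnormal family. Thus $\pi_1(\Sigma)$ can serve as a vertex group of the first kind in Theorem \ref{thm:graphs}.

For (a), cut a closed orientable surface of genus at least two along an essential simple closed curve, and take the fundamental group of the curve as the only vertex group of the second kind. Surface groups are residually finite, so the theorem applies. Every group in (a) has a finite-index subgroup that is either free or the fundamental group of such a surface.

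For (b), we use the description of these groups as towers, due to Sela \cite{sela} and Kharlampovich and Myasnikov \cite{KhM}; see \cite{GLS} for a complete account. A finitely generated elementarily free group is residually free, hence residually finite. It is built from free groups and closed hyperbolic surface groups in finitely many steps. Each step is either a free product or the attachment of a surface $\Sigma$ as above by maps that are $\pi_1$-injective on its boundary circles. The intermediate groups embed in the final one, so they are residually finite. The result now follows by induction from Theorem \ref{thm:graphs} and Proposition \ref{prop:permanence}.

Finally, let $G$ be as in (c). Wise \cite{wise2000} proved that a finite graph of finitely generated free groups with cyclic edge groups is residually finite if no nontrivial element $g$ has conjugate powers $g^m$ and $g^n$ with $|m| \neq |n|$. This condition holds in every torsion-free hyperbolic group, so $G$ is residually finite. The trivial edge groups give a free product decomposition of $G$, and it suffices to treat a factor in which all edge groups are infinite.

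For each vertex group $F$, choose a malnormal family such that every incident edge group is conjugate into $\langle u \rangle$ for some member $u$. For each such $u$, introduce a new vertex with group $\langle u \rangle$, join it to $F$ by an edge with the same group, and move the relevant ends of the old edges to the new vertex. This does not change the fundamental group. The new vertices and the old edges form a subgraph of infinite cyclic groups. The fundamental group of each of its components commensurates an infinite cyclic subgroup of the hyperbolic group $G$, so it is virtually cyclic and belongs to $\V$. Collapsing these components to vertices puts us in the situation of Theorem \ref{thm:graphs}.
\end{proof}

All of the examples so far are virtually built from splittings over cyclic groups, but Theorem \ref{thm:equations} does not require any such splitting.

\begin{thm}
\label{thm:powers}
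Let $u_1, \ldots, u_m$ be a malnormal family in the free group on $a_1, \ldots, a_d$. If $n_1, \ldots, n_m$ are sufficiently large, then
\[
	G = \langle a_1, \ldots, a_d \mid u_1^{n_1}, \ldots, u_m^{n_m} \rangle
\]
belongs to $\V$.
\end{thm}
\begin{proof}
We may assume that the $u_i$ are cyclically reduced. Let $C$ be the constant from Lemma \ref{lem:elevations}. The proof of that lemma bounds the lengths of the pieces independently of the exponents, so the presentation satisfies $C'(1/6)$ when the exponents are large. By Greendlinger's lemma \cite[Chapter V]{LS}, we may also assume that $u_i$ has order $n_i$ in $G$, and that no nonempty reduced word of length at most $C$ is trivial in $G$. Finitely presented $C'(1/6)$ groups are residually finite by the theorems of Wise \cite{wise2004} and Agol \cite{agol}. Hence both properties persist in some finite quotient $G/H$.

The cover of the presentation complex corresponding to $H$ has a $1$-skeleton of girth greater than $C$, with $n_i$ discs attached along each elevation of $u_i$. Keeping only one disc for each elevation does not change the fundamental group. Corollary \ref{cor:complex}, with $Y_0$ equal to the vertex set, now gives $H \in \V$. Therefore $G \in \V$.
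\end{proof}

\begin{exmp}
\label{exmp:buildings}
Let $q \geq 2$ and $r \geq 64q^5$, and let $G$ be the graph product of $r$ copies of $\Z/q\Z$ over a cycle of length $r$. This group acts properly and cocompactly on a right-angled Fuchsian building \cite{bourdon}. The building is a simply connected complex of $r$-gons in which each edge lies in $q$ faces and two faces share at most one edge. Since $G$ is residually finite \cite{green}, it has a finite-index subgroup $H$ that acts freely, and such that the union of all faces meeting any given face embeds in the quotient. The faces of the quotient then form a $(q,1)$-sparse family, with no linked edges at all. Thus $H$ and $G$ belong to $\V$. When $q \geq 3$, the group $G$ is hyperbolic with boundary the Menger curve.
\end{exmp}

Returning to the two settings of Section \ref{sec:prelim}, we can now read off our main result from Proposition \ref{prop:borel}, Proposition \ref{prop:permanence}, and Example \ref{exmp:cartan}.

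\begin{thm}
\label{thm:main}
Let $G$ be the fundamental group of a closed hyperbolic surface. More generally, let $G$ be any group obtained from those in Corollary \ref{cor:examples}, Theorem \ref{thm:powers}, and Example \ref{exmp:buildings} by taking free products, subgroups, and finite-index overgroups.
\begin{thmenum}
\item For every countable Borel equivalence relation $E$, every homomorphism $G \to \Out(E)$ lifts to a homomorphism $G \to \Aut(E)$.
\item For every cocycle action $(\sigma, v)$ of $G$ on a Cartan inclusion $A \subseteq P$, where $P$ is a $\mathrm{II}_1$ factor, there are unitaries $w_g \in \Nor_P(A)$ such that
\[
	v_{g,h} = \sigma_g(w_h^*) w_g^* w_{gh}
\]
for all $g, h \in G$.
\end{thmenum}
\end{thm}

\begin{rem}
The Cartan subalgebra is essential to our proof of (b), since Lemma \ref{lem:sampling} takes common refinements of translates of partitions. Thus the argument does not address Popa's problem for arbitrary $\mathrm{II}_1$ factors. It also does not cover all limit groups, because Theorem \ref{thm:graphs} requires a free vertex group at one end of every edge.
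\end{rem}

\end{document}
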